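\documentclass[12pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\done}{\hfill$\blacksquare$}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
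\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\oH}{\overline{H}}
\newcommand{\uH}{\underline{H}}
\allowdisplaybreaks

\title{Channel Coding Using a Constrained Random Number Generator
  and Matrices of Optimal Row Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Muramatsu's channel code based on a constrained random number generator
  achieves the capacity of any channel with a finite input alphabet, using
  two matrices whose weights grow logarithmically with the block length.
  It is shown that the row and column weights can be made independent of
  the block length. The only change to the code is that the input
  distribution is conditioned on an event of probability close to one.
  For a rate loss $\e$, the row weight is $[\kappa+o(1)]\ln(1/\e)$.
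  The constant $\kappa$ is an explicit function of the conditional entropy
  rate, and it cannot be reduced. The proof replaces the balanced coloring
  property with a linear analogue of the Sauer--Shelah lemma: every
  exponentially large set of vectors is mapped onto a vector space of
  almost the same rate by a matrix of bounded weight.
\end{abstract}

\section{Introduction}

This paper determines how sparse the matrices can be in the channel code of
Muramatsu~\cite{CRNG}. That code is specified by an input distribution
$\mu$, two matrices $A$ and $B$, and a vector $\cc$. To send a message
$\mm$, the encoder draws $\xx$ from $\mu$ conditioned on $A\xx=\cc$ and
$B\xx=\mm$. By \cite[Theorem~1]{CRNG}, the code achieves the capacity of a
general channel, which need not be memoryless, stationary, or symmetric.
The sparse matrices used there have on the order of $\log n$ nonzero entries
per column, where $n$ is the block length.

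The growth with $n$ is inherent in that proof, which uses the balanced
coloring property to make the hash value of a random input almost uniform.
A parity of $w$ independent bits with bias $\sigma$ has bias $\sigma^w$, so
no ensemble of bounded row weight has this property. Muramatsu and
Miyake~\cite{MM16} later allowed $A$ to be any source code with decoder side
information, but they still require the balanced coloring property of $B$.
To our knowledge, $O(\log n)$ has remained the best weight for general
channels.

Our first contribution is to remove the dependence on $n$ and to find the
optimal dependence on the rate loss $\e$ (Theorem~\ref{thm:channel}).
Suppose, for example, that the input is binary and that the spectral
conditional sup-entropy rate equals the entropy of a Bernoulli($p$)
variable, where $0<p<1/2$. Then row weight
\[
  [1+o(1)]\frac{\ln(1/\e)}{2\ln(1/[1-2p])}\qquad(\e\to0)
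\]
suffices for both matrices. Gallager's bound~\cite{GA63} requires this weight
already for the binary symmetric channel. Thus memory and asymmetry cost
nothing to first order. We prove matching bounds over every finite field.

Our second contribution is the tool that replaces balanced coloring
(Theorem~\ref{thm:onto}). For every exponentially large set
$\cS\subset\mathrm{GF}(q)^n$, there is a matrix of row weight $O(\ln(1/\e))$
that maps $\cS$ {\em onto} a space of dimension at least $\log_q|\cS|-\e n$.
For $q=2$, the constant in this weight is also optimal. Row weight one is
the setting of the Sauer--Shelah lemma and its $q$-ary version~\cite{KM78},
where a constant fraction of the dimension can be lost. Dense binary
matrices are treated by Alon et al.~\cite{ADMPT}.

For memoryless binary-input symmetric channels, where the input is uniform
and $B$ causes no difficulty, the order $\ln(1/\e)$ is known from
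Gallager~\cite{GA63} and from Sason and Urbanke~\cite{SU03}. Bounded degrees
can also be obtained by adding hidden variables, as in~\cite{WM09}, but then
the matrices acting on the codeword need not be sparse. Sparse hashing of
arbitrary sources is studied by Bogdanov and Guo~\cite{BG12}, who show that
extracting a linear number of bits needs on the order of $n\log n$ nonzero
entries. It is also studied by Meel and Akshay~\cite{MA20}, who use
isoperimetric inequalities, as we do. We avoid the lower bound
of~\cite{BG12} because we ask only for surjectivity and let the matrix
depend on the set.

Section~\ref{sec:def} gives the definitions, including that of the optimal
constant. Section~\ref{sec:onto} introduces surjective sparse matrices.
The channel code is given in Section~\ref{sec:channel}, and the lower bounds
in Section~\ref{sec:lower}. Section~\ref{sec:proof} contains the main proofs,
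and three lemmas are proved in the Appendix.

\section{Formal Description of the Problem and Formula for the Row Weight}
\label{sec:def}

The input alphabet is $\X\equiv\mathrm{GF}(q)$. Any finite alphabet can be
embedded in a field by giving the extra letters probability zero. The output
alphabet is arbitrary. We take $\log$, entropies, and rates to base $q$, and
$\ln$ is the natural logarithm. The {\em row weight} ({\em column weight}) of
a matrix is the largest number of nonzero entries in a row (column). We write
$\C_A(\cc)\equiv\{\xx:A\xx=\cc\}$ and
$\C_{AB}(\cc,\mm)\equiv\C_A(\cc)\cap\C_B(\mm)$. Random matrices are denoted
by sans serif letters.

\subsection{Channel Capacity}

A general channel $\WW\equiv\{\mu_{Y^n|X^n}\}_{n=1}^\infty$ and an input
$\XX\equiv\{X^n\}_{n=1}^\infty$ determine an output $\YY$ and the spectral
entropy rates
\begin{align*}
  \uH(\XX)&\equiv\sup\Big\{h:\lim_{n\to\infty}
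    P\big(\mu_{X^n}(X^n)>q^{-nh}\big)=0\Big\},\\
  \oH(\XX|\YY)&\equiv\inf\Big\{h:\lim_{n\to\infty}
    P\big(\mu_{X^n|Y^n}(X^n|Y^n)<q^{-nh}\big)=0\Big\}.
\end{align*}
The capacity is $C(\WW)=\sup_{\XX}[\uH(\XX)-\oH(\XX|\YY)]$. This is the form
given in \cite[Lemma~1]{CRNG} to the formula of Verd\'u and Han~\cite{VH94}.

\subsection{The Constant $\kappa$}

Let $\pi_0$ be the uniform distribution on $\X$. For a distribution $\pi$ on
$\X$, let
\[
  f(\pi)\equiv\frac q{q-1}\|\pi-\pi_0\|_2^2
  =\frac1{q-1}\sum_{\omega}\Big|\sum_x\pi(x)\omega(x)\Big|^2,
\]
where $\omega$ runs over the nontrivial additive characters of $\X$.
Since $\|\pi-\pi_0\|_\infty\leq\|\pi-\pi_0\|_1/2$, the Pinsker inequality gives
\begin{equation}
  f(\pi)\leq\|\pi-\pi_0\|_1^2\leq2[1-H(\pi)]\ln q.
  \label{eq:pinsker}
\end{equation}

\begin{df}
For $h\in[0,1]$, let $\rho(h)$ be the maximum of $E[f(\pi)]$ over all random
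distributions $\pi$ satisfying $E[H(\pi)]\geq h$. Let
\[
  \kappa(h)\equiv\frac1{\ln(1/\rho(h))}\quad(0<h<1),\qquad\kappa(1)\equiv0.
\]
\end{df}

By Carath\'eodory's theorem, the maximum is attained by a $\pi$ taking
finitely many values. The function $\rho$ is concave and nonincreasing, and
$0<\rho(h)<1$ for $0<h<1$. From (\ref{eq:pinsker}),
\begin{equation}
  \rho(1-x)\leq2x\ln q.
  \label{eq:rho}
\end{equation}
Hence $\rho$ and $\kappa$ are continuous and nonincreasing on $(0,1]$.

For $q=2$, we have $1-H(\pi)=\sum_{j\geq1}f(\pi)^j/[2j(2j-1)\ln2]$, which is
convex and increasing in $f(\pi)$. A deterministic $\pi$ is therefore
optimal, and $\rho(h)=[1-2p]^2$ when $h$ is the entropy of Bernoulli($p$).

\section{Surjective Sparse Matrices}
\label{sec:onto}

This section introduces the properties that take the place of the hash
property of~\cite{CRNG}.

\subsection{Neighbors and an Ensemble of Matrices}

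For $\zz\in\X^n$, let $d(\zz)$ be the fraction of its coordinates that are
nonzero, and let $\zeta(\zz)\equiv1-qd(\zz)/[q-1]$.

\begin{df}
We call $\xx'$ a {\em $\theta$-neighbor} of $\xx$ if $\xx'\neq\xx$ and
$|\zeta(\xx-\xx')|\geq\theta$.
\end{df}

The first lemma says that few pairs in a large set are neighbors.
It is proved in Appendix~\ref{sec:proof-iso}.

\begin{lem}
\label{lem:iso}
Let $0<h\leq1$ and $\theta>\rho(h)$. There is $\gamma>0$ such that, for all
sufficiently large $n$, every $\T\subset\X^n$ contains at most
$q^{-\gamma n}\max\{|\T|,q^{hn}\}^2$ ordered pairs of $\theta$-neighbors.
\end{lem}

The second lemma supplies all the sparse ensembles that we use.
It is proved in Appendix~\ref{sec:proof-ens}.

\begin{lem}
\label{lem:ens}
For every $\lambda\in(0,1]$ there are constants $s,u_0,\tau>0$ and sequences
$\eta_u\to0$, $\beta_n\to0$ with the following property. For all integers
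$u,n,l$ with $u_0\leq u\leq\sqrt n$ and $l\geq\lambda n$, there is a random
$l\times n$ matrix with independent rows and row weight at most $u+s$ such
that the following hold.
\begin{itemize}
\item[(E1)] Every row $\ba$ satisfies
  $P(\ba\cdot\zz=0)\leq q^{-1}\exp(q|\zeta(\zz)|^u)$ for all $\zz$, and
  $P(\ba\cdot\zz=0)\leq q^{-1}\exp(q\eta_u)$ when $d(\zz)>\tau$.
\item[(E2)] The expected number of $\zz$ with $0<d(\zz)\leq\tau$ that are
  annihilated by the first $\lceil\lambda n\rceil$ rows is at most $\beta_n$.
\item[(E3)] At most $q^{\lambda n/4}$ vectors $\zz$ satisfy $d(\zz)\leq\tau$.
\end{itemize}
\end{lem}

\subsection{Surjectivity}

We begin with a dense set in a short block. The success probability in the
following lemma is small, but only its exponent will matter. The proof is in
Appendix~\ref{sec:proof-block}.

\begin{lem}
\label{lem:block}
Fix $0<\xi\leq1/[48q\ln q]$, and for an integer $v$ let
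$b\equiv\lfloor[8\xi\ln q]^{-v}\rfloor$. There are integers
$\Lambda=\Lambda(v)$, with $\Lambda=b^{o(1)}$ and $\Lambda/\log b\to\infty$ as
$v\to\infty$, such that the following holds for all sufficiently large $v$.
For every integer $g$ with $[1-2\xi]b\leq g\leq b$, there is a random
$[g-\Lambda]\times b$ matrix $\sfF$ of row weight at most $v+2\sqrt v$ such that
\[
  P\big(\sfF\Z=\X^{g-\Lambda}\big)\geq q^{-\Lambda}
  \quad\text{for every $\Z\subset\X^b$ with $|\Z|\geq q^g$.}
\]
\end{lem}

The next lemma passes from a fixed length $b$ to an arbitrary length $n$.
It is proved in Section~\ref{sec:proof-spread}.

\begin{lem}
\label{lem:spread}
Let $0<h\leq1$, $0<\theta<1$, $\gamma>0$, and $K>1/\ln(1/\theta)$.
The following holds for every sufficiently small $\e>0$ and all sufficiently
large $n$. Assume that $\cS\subset\X^n$ satisfies $|\cS|\geq q^{hn}$, and that
each member of $\cS$ has at most $q^{-\gamma n}|\cS|$ $\theta$-neighbors in
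$\cS$. Then there is a $k\times n$ matrix $B$ such that
\begin{equation}
  B\cS=\X^k,\qquad k\geq\log|\cS|-\e n,
  \label{eq:onto}
\end{equation}
with row weight at most $K\ln(1/\e)$ and column weight at most $\e^{-3}$.
\end{lem}

Lemma~\ref{lem:iso} removes the assumption on neighbors, as shown in
Section~\ref{sec:proof-onto}.

\begin{thm}
\label{thm:onto}
Let $0<h\leq1$ and $K>\kappa(h)$. For every sufficiently small $\e>0$, all
sufficiently large $n$, and every $\cS\subset\X^n$ with $|\cS|\geq q^{hn}$,
there is a matrix $B$ satisfying (\ref{eq:onto}) with row weight at most
$K\ln(1/\e)$ and column weight at most $\e^{-4}$.
\end{thm}

\section{Construction of Channel Code}
\label{sec:channel}

Fix $\delta\in(0,1)$, a matrix $A$, a vector $\cc$, and a $k\times n$ matrix
$B$. The message set is $\X^k$. The decoder is that of~\cite{CRNG}, namely
\[
  \psi_n(\yy)\equiv B\xx_A(\cc|\yy),\qquad
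  \xx_A(\cc|\yy)\equiv\arg\max_{\xx'\in\C_A(\cc)}\mu_{X^n|Y^n}(\xx'|\yy),
\]
with ties broken arbitrarily. We call $\xx'\neq\xx$ a {\em competitor} of
$(\xx,\yy)$ if $\mu_{X^n|Y^n}(\xx'|\yy)\geq\mu_{X^n|Y^n}(\xx|\yy)$. Let
\begin{align*}
  e_A(\xx)&\equiv P\big(\C_A(A\xx)\text{ contains a competitor of }(\xx,Y^n)
    \,\big|\,X^n=\xx\big),\\
  \G&\equiv\{\xx:e_A(\xx)\leq\delta\}.
\end{align*}
The encoder is the constrained random number generator of~\cite{CRNG} for the
distribution $\mu_{X^n}(\cdot|\G)$. That is, given $\mm$, it draws $\xx$ from
$\mu_{X^n}$ conditioned on $\G\cap\C_{AB}(\cc,\mm)$. If this set has positive
probability, then $\mm$ is decoded incorrectly with probability at most
$\delta$.

Our main theorem is proved in Section~\ref{sec:proof-channel}.

\begin{thm}
\label{thm:channel}
Let $0<h_1<h_2\leq1$, $K_1>\kappa(h_1)$, and $K_2>\kappa(h_2)$. There is
$\e_0>0$, depending only on these numbers and $q$, with the following
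property. Let $0<\e<\e_0$, and let a general channel and its input satisfy
\[
  \oH(\XX|\YY)\leq h_1,\qquad\uH(\XX)\geq h_2.
\]
Then for every $\delta\in(0,1)$ and all sufficiently large $n$ there are $A$,
$B$, and $\cc$ such that:
\begin{enumerate}
\item $A$ has at most $[h_1+\e]n$ rows, and $B$ has
  $\lceil[h_2-h_1-2\e]n\rceil$ rows;
\item the row weights of $A$ and $B$ are at most $K_1\ln(1/\e)$ and
  $K_2\ln(1/\e)$, respectively, and their column weights are at most
  $\e^{-4}$;
\item $E[e_A(X^n)]\leq\delta^2$, and hence $\mu_{X^n}(\G)\geq1-\delta$;
\item $\mu_{X^n}(\G\cap\C_{AB}(\cc,\mm))>0$ for every $\mm$, and hence every
  message has error probability at most $\delta$.
\end{enumerate}
\end{thm}

Since $\kappa(h_2)\leq\kappa(h_1)$, we can always take $K_2=K_1$.
The following two corollaries are proved in Section~\ref{sec:proof-cor}.
The first covers the whole range of rates in \cite[Theorem~1]{CRNG}.

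\begin{cor}
\label{cor:range}
Assume that $r,R>0$ satisfy $r>\oH(\XX|\YY)$ and $r+R<\uH(\XX)$. Then for
every $\delta\in(0,1)$ and all sufficiently large $n$, statements 3) and 4)
hold for some $\cc$, some $A$ with at most $rn$ rows, and some $B$ with
$\lceil Rn\rceil$ rows, where all row and column weights are bounded
independently of $n$ and $\delta$. In particular, every rate below $C(\WW)$
is achievable with bounded weights.
\end{cor}

The second concerns $B$ alone, when the input may be chosen freely.

\begin{cor}
\label{cor:local}
Assume that $C(\WW)>0$ and $K>\kappa(C(\WW))$. For every sufficiently small
$\e>0$, there are codes of rate at least $C(\WW)-\e$ with vanishing maximal
error probability in which a codeword $\xx$ carries the message $B\xx$, where
$B$ has row weight at most $K\ln(1/\e)$.
\end{cor}

\begin{rem}
Conditioning on $\G$ creates no new competitors for a member of $\G$.
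Hence the decoder may also be computed from $\mu_{X^n}(\cdot|\G)$. The code is
then exactly that of~\cite{CRNG}, for an input within variational distance
$\delta$ of the given one. We do not know whether the conditioning can be
omitted.
\end{rem}

\begin{rem}
The average column weight is $O(\ln(1/\e))$, but our bound on the largest
column weight is only polynomial in $1/\e$. Like \cite[Theorem~1]{CRNG},
Theorem~\ref{thm:channel} makes no claim about running time.
\end{rem}

\section{Lower Bounds on the Row Weight}
\label{sec:lower}

The following bounds hold for any decoder. They are proved in
Section~\ref{sec:proof-lower}.

\begin{thm}
\label{thm:lower}
Let $w$ be a positive integer.
\begin{itemize}
\item[(a)] For $0<h<1$, there is a stationary memoryless channel of capacity
  $1-h$, with $\oH(\XX|\YY)=h$ for the uniform input, that has the following
  property. Assume that codes of rate $R$ have vanishing error probability,
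  and that each lies in a coset $\C_A(\cc)$, where $A$ consists of at least
  $\lambda n$ linearly independent rows of average weight at most $w$. Then
  \[
    R\leq1-h-\frac{\lambda\rho(h)^w}{2\ln q}.
  \]
\item[(b)] Let $0<p<1-1/q$ and $\sigma\equiv1-qp/[q-1]$. Let $\pi_p$ give mass
  $1-p$ to zero and mass $p/[q-1]$ to each other letter. Consider the channel
  of capacity $h\equiv H(\pi_p)$ that outputs $\xx$ if $d(\xx)\leq p$ and a
  single erasure symbol otherwise. Assume that codes with message set
  $\X^{\lceil Rn\rceil}$ have vanishing error probability, and that a codeword
  $\xx$ carries the message $B\xx$, where the rows of $B$ have average weight
  at most $w$. Then
  \[
    R\leq h-\frac{R\sigma^{2w}}{128[w+1]^7[\ln q]^2}.
  \]
\end{itemize}
\end{thm}

Apply Theorem~\ref{thm:channel} to the channel in (a), with $h_1=h$ and
$h_2=1$. For small $\delta$, statement 3) and the Fano inequality force $A$ to
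have rank at least $hn/2$. By (a), the row weight of $A$ must then be at least
$\kappa(h_1)\ln(1/\e)-O(1)$. Thus {\em the constant $\kappa(h_1)$ cannot be
reduced for any $q$ and $h_1$}, even for the average row weight.

Part (b) shows that the order $\ln(1/\e)$ in Theorem~\ref{thm:onto} and
Corollary~\ref{cor:local} is necessary for every $q$. For $q=2$ we have
$\sigma^2=\rho(h)$, so their constants are also optimal. We do not claim that
the constant for $B$ is optimal when $q>2$, or when it is considered
separately from $A$ in Theorem~\ref{thm:channel}.

\begin{rem}
Part (a) is Gallager's argument~\cite{GA63}\cite{SU03}, applied to a channel
that attains $\rho(h)$. Part (b) limits the syndromes that a Hamming ball can
reach. Bounds on their number are given in \cite{IS14}\cite{SY26}, and a
separation into heavy and light columns is used in~\cite{BG12}.
\end{rem}

\begin{rem}
The lossy source coding theorem \cite[Theorem~3]{CRNG} has no analogue with
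bounded weights. This follows from the erasure quantization example of
Martinian and Yedidia~\cite{MY03}. Let $Y^n$ be obtained from uniform bits
$X^n$ by erasing each with probability $1/2$, and require the reproduction to
agree with all unerased bits. If $A$ has a nonzero row of weight $w$, then
with probability at least $2^{-w-1}$ no member of $\C_A(\cc)$ does so.
\end{rem}

\section{Proofs of Theorems}
\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:spread}}
\label{sec:proof-spread}

The matrix $B$ is a product of two matrices. The first turns $\cS$ into a
tree in which almost every level has nearly full branching. The second is
block diagonal, and its blocks are chosen from the leaves to the root.

Apply Lemma~\ref{lem:ens} with $\lambda\equiv h/2$. Fix $u\geq u_0$ so large
that $\xi\equiv3q\theta^u$ satisfies
\begin{equation}
  \xi\leq\frac1{48q\ln q},\qquad 9q\eta_u\leq\gamma,\qquad
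  \frac{u+s}{\ln(1/[8\xi\ln q])}<K.
  \label{eq:u}
\end{equation}
This is possible because the last ratio tends to $1/\ln(1/\theta)$. Let $v$ be
sufficiently large, and take $b$ and $\Lambda$ from Lemma~\ref{lem:block}.
Then let $n$ be sufficiently large, and let $N\equiv\lceil2n/b\rceil$, so that
$2n\leq Nb\leq3n$. Draw an $Nb\times n$ matrix $\sfL$ from
Lemma~\ref{lem:ens}, and split it into blocks $\sfL_1,\ldots,\sfL_N$ of $b$ rows.

{\em Step 1: Cells shrink at almost the full speed.}
For $\xx\in\cS$ and $0\leq i\leq N$, the {\em $i$-th cell} of $\xx$ is the set
of $\xx'\in\cS$ such that $\sfL_j\xx'=\sfL_j\xx$ for all $j\leq i$. Let $\nu_i$
be its size, and let $\nu_i'$ be the number of $\theta$-neighbors of $\xx$ in
it. Take $\xx$ uniformly from $\cS$, independently of $\sfL$. With probability
$1-o(1)$ as $n\to\infty$, the following hold for all $i$.
\begin{itemize}
\item We have $\nu_i\geq|\cS|q^{-ib}/n^2$. Indeed, there are at most $q^{ib}$
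  cells, so this fails for a given $i$ with probability at most $n^{-2}$.
\item The cell contains at most $|\cS|q^{-ib-\gamma n/3}$ neighbors $\xx'$ with
  $d(\xx-\xx')>\tau$. Indeed, by (E1) and (\ref{eq:u}), their expected number
  is at most $|\cS|q^{-\gamma n-ib}e^{3q\eta_un}\leq|\cS|q^{-ib-\gamma n/2}$.
\item If $ib\geq\lambda n$, the cell contains no $\xx'$ with
  $0<d(\xx-\xx')\leq\tau$. This follows from (E2).
\end{itemize}
If $ib<\lambda n$, then (E3) allows at most $q^{\lambda n/4}$ vectors of the
last kind, whereas $\nu_i\geq q^{\lambda n}/n^2$. Therefore, with probability
$1-o(1)$,
\begin{equation}
  \nu'_i\leq q^{-b}\nu_i\quad\text{for all }i.
  \label{eq:few}
\end{equation}

Call $i\geq1$ {\em slow} if $\nu_{i-1}\geq q^b$,
$\nu'_{i-1}\leq q^{-b}\nu_{i-1}$, and $\nu_i>q^{-[1-\xi]b}\nu_{i-1}$.
Condition on values of $\xx,\sfL_1,\ldots,\sfL_{i-1}$ for which the first two
inequalities hold. By (E1), the conditional expectation of $\nu_i$ is at most
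\[
  1+\nu'_{i-1}+\nu_{i-1}q^{-b}e^{q\theta^ub}\leq3\nu_{i-1}q^{-[1-\xi/2]b}.
\]
Hence $i$ is slow with probability at most $3q^{-\xi b/2}$. More than $N/b$
indices are slow with probability at most $3bq^{-\xi b/2}\leq1/4$. We can thus
fix $\sfL=L$ so that at least half of the members of $\cS$ satisfy
(\ref{eq:few}) and have at most $N/b$ slow indices. Each of these members has
$\nu_N<q^b$, since otherwise $\nu_N\leq q^{n-[1-\xi][b-1]N}<1$.

{\em Step 2: A regular tree.}
The nonincreasing sequence $n_i\equiv\lfloor\log\nu_i\rfloor$ takes at most
$\binom{n+N}N\leq[3b]^N$ values as $\xx$ varies. Call a coordinate {\em heavy}
if its column in $L$ has more than $b$ nonzero entries. There are at most
$N[u+s]$ heavy coordinates. Among the members found in Step~1, there is
therefore a set $\cS'$ on which the sequence $(n_i)$ and all heavy coordinates
are constant, and
\[
  \log|\cS'|\geq\log|\cS|-1-N[\log(3b)+u+s].
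\]
Let $J\leq N$ be the first index with $n_J<b$, and let
\[
  \U_J\equiv\{(L_1\xx,\ldots,L_J\xx):\xx\in\cS'\},\qquad
  t_i\equiv n_{i-1}-n_i+1.
\]
We have $|\U_J|\geq q^{-b}|\cS'|$. A cell of size less than $q^{n_{i-1}+1}$
contains at most $q^{t_i}$ disjoint cells of size at least $q^{n_i}$. Hence a
prefix of $i-1$ blocks in $\U_J$ is followed by at most $q^{t_i}$ different
$i$-th blocks. If $i\leq J$ is not slow for some member of $\cS'$, then
$t_i\geq[1-\xi]b$. Consequently,
\begin{equation}
  \sum_{i=1}^Jt_i\leq\log|\cS|+N,\qquad
  \big|\{i\leq J:t_i<[1-\xi]b\}\big|\leq\frac Nb.
  \label{eq:t}
\end{equation}

{\em Step 3: Pruning.}
For $i=J,\ldots,1$, we define a matrix $F_i$ and a nonempty set $\U_{i-1}$ of
prefixes of members of $\U_i$. For a prefix $\yy$ of $i-1$ blocks, let
$\Z_{\yy}\equiv\{\zz\in\X^b:(\yy,\zz)\in\U_i\}$. Choose $g_i\in\{0,\ldots,b\}$
such that the prefixes with $q^{g_i}\leq|\Z_{\yy}|<q^{g_i+1}$ account for at
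least $|\U_i|/[b+1]$ members of $\U_i$. There are at least
$|\U_i|q^{-g_i-1}/[b+1]$ such prefixes, and $g_i\leq t_i$.

If $g_i\geq[1-2\xi]b$, then Lemma~\ref{lem:block} and averaging give a matrix
$F_i$ such that $F_i\Z_{\yy}=\X^{g_i-\Lambda}$ for at least a fraction
$q^{-\Lambda}$ of these prefixes. Let $\U_{i-1}$ consist of those for which
this holds. If $g_i<[1-2\xi]b$, let $F_i$ have no rows, and keep all of these
prefixes. In both cases,
\[
  \log|\U_{i-1}|\geq\log|\U_i|-g_i-1-\log(b+1)-\Lambda.
\]
Since $|\U_0|=1$ and $\Lambda/\log b\to\infty$, summation gives
\begin{equation}
  \sum_{i=1}^Jg_i\geq\log|\U_J|-N[\Lambda+1+\log(b+1)]\geq\log|\cS|-2N\Lambda.
  \label{eq:g}
\end{equation}

Let $B'\xx\equiv(F_1L_1\xx,\ldots,F_JL_J\xx)$. Given a target
$(\mm_1,\ldots,\mm_J)$, we can successively choose $\zz_1,\ldots,\zz_J$ such
that $(\zz_1,\ldots,\zz_i)\in\U_i$ and $F_i\zz_i=\mm_i$. Hence $B'$ is
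surjective on $\cS'$. Let $B$ be $B'$ with the columns of the heavy
coordinates set to zero. Since $B'\xx-B\xx$ is constant on $\cS'$, the matrix
$B$ is also surjective on $\cS'$.

{\em Step 4: Dimension and weights.}
By (\ref{eq:t}) and (\ref{eq:g}), the nonnegative numbers $t_i-g_i$ sum to at
most $3N\Lambda$. Thus $g_i<[1-2\xi]b$ holds for at most
$N/b+3N\Lambda/[\xi b]$ indices. The number $k$ of rows of $B$ therefore
satisfies
\[
  k\geq\log|\cS|-3N\Lambda-N-\frac{3N\Lambda}\xi\geq\log|\cS|-\e_vn,
  \qquad\e_v\equiv\frac{12\Lambda}{\xi b}=b^{-1+o(1)}.
\]
The row weight of $B$ is at most $[u+s][v+2\sqrt v]$. A coordinate that is not
heavy occurs in at most $b$ blocks of $L$, so the column weight is at most
$b^2$. Given $\e$, take the least admissible $v$ with $\e_v\leq\e$. As $\e\to0$,
\[
  v=[1+o(1)]\frac{\ln(1/\e)}{\ln(1/[8\xi\ln q])},\qquad b=\e^{-1+o(1)}.
\]
The lemma now follows from (\ref{eq:u}).
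\done

\subsection{Proof of Theorem~\ref{thm:onto}}
\label{sec:proof-onto}

Choose $\theta\in(\rho(h),1)$ and $K'$ with $1/\ln(1/\theta)<K'<K$.
By Lemma~\ref{lem:iso}, at least half of the members of $\cS$ have at most
$2q^{-\gamma n}|\cS|$ $\theta$-neighbors in $\cS$. Apply
Lemma~\ref{lem:spread} to the set of these members, with parameters
$(h/2,\theta,\gamma/2,K',\e/2)$.
\done

\subsection{Proof of Theorem~\ref{thm:channel}}
\label{sec:proof-channel}

We omit the subscripts of $\mu$. For $j=1,2$, choose
$\theta_j\in(\rho(h_j),1)$ with $1/\ln(1/\theta_j)<K_j$. Choose
$\gamma\in(0,h_2-h_1]$ such that Lemma~\ref{lem:iso} holds for both pairs
$(h_j,\theta_j)$. Let $\sfA'$ be the random matrix of Lemma~\ref{lem:ens} with
\[
  \lambda\equiv h_1,\qquad l\equiv\lceil[h_1+\e/2]n\rceil,\qquad
  u\equiv\left\lceil\frac{\ln(8q/\e)}{\ln(1/\theta_1)}\right\rceil.
\]
We take $\e_0$ so small that $\e\leq\gamma/18$, $u\geq u_0$,
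$q\eta_u\leq\gamma/6$, and $w\equiv u+s\leq K_1\ln(1/\e)$. For large $n$ we have
$l\leq n$, and hence
\begin{equation}
  \exp(q\theta_1^ul)\leq q^{\e n/5},\qquad\exp(q\eta_ul)\leq q^{\gamma n/4}.
  \label{eq:factors}
\end{equation}

At most $\e n/4$ columns of $\sfA'$ have more than $4w/\e$ nonzero entries.
To obtain $\sfA$, set each such column to zero and append the unit row vector
of its coordinate. For small $\e$, the matrix $\sfA$ satisfies 1) and 2).
Furthermore, $\sfA\zz=\zero$ implies $\sfA'\zz=\zero$.

{\em Step 1: Decoding.}
Let $\T_{\yy}\equiv\{\xx:\mu(\xx|\yy)\geq q^{-n[h_1+\e/4]}\}$, so that
$|\T_{\yy}|\leq q^{n[h_1+\e/4]}$. If $\xx\in\T_{\yy}$, all competitors of
$(\xx,\yy)$ lie in $\T_{\yy}$. Call $(\xx,\yy)$ {\em good} if $\xx\in\T_{\yy}$
and at most $q^{n[h_1-\gamma/3]}$ competitors are $\theta_1$-neighbors of $\xx$.

By Lemma~\ref{lem:iso}, $\T_{\yy}$ contains at most $q^{n[2h_1+\e/2-\gamma]}$
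pairs of $\theta_1$-neighbors. Hence at most $q^{n[h_1+\e/2-2\gamma/3]}$ of its
members fail to be good. Each of them has more than $q^{n[h_1-\gamma/3]}$
competitors, and so satisfies $\mu(\xx|\yy)\leq q^{-n[h_1-\gamma/3]}$. Their
total conditional probability is at most $q^{-n[\gamma/3-\e/2]}$. Since
$\oH(\XX|\YY)\leq h_1$, the pair $(X^n,Y^n)$ is good with probability $1-o(1)$.

Fix a good pair. Divide its competitors $\xx'$ into non-neighbors, neighbors
with $d(\xx-\xx')>\tau$, and the rest. By (E1), (E2), and (\ref{eq:factors}),
the probability that one of them lies in $\C_{\sfA}(\sfA\xx)$ is at most
\[
  q^{n[h_1+\e/4]-l+\e n/5}+q^{n[h_1-\gamma/3]-l+\gamma n/4}+\beta_n
  \leq q^{-\e n/20}+q^{-\gamma n/12}+\beta_n.
\]
Thus $E_{\sfA X^n}[e_{\sfA}(X^n)]\leq\delta_n$ for a positive sequence
$\delta_n\to0$.

{\em Step 2: A coset with few neighbors.}
The set of $\xx$ satisfying
\[
  0<\mu(\xx)\leq q^{-n[h_2-\e/4]},\qquad
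  E_{\sfA}[e_{\sfA}(\xx)]\leq\sqrt{\delta_n}
\]
has probability $1-o(1)$. It therefore contains a set $\T$ of size
$\lceil q^{n[h_2-\e/3]}\rceil$, which does not depend on $\sfA$.
By Lemma~\ref{lem:iso}, at least half of the members of $\T$ have at most
$2q^{n[h_2+\e/3-\gamma]}$ $\theta_2$-neighbors in $\T$. For such a member
$\xx$, the expected number of these neighbors in $\C_{\sfA}(\sfA\xx)$ is at most
\[
  2q^{n[h_2+\e/3-\gamma]-l+\gamma n/4}+\beta_n\leq q^{n[h_2-h_1-\gamma/2]}.
\]
By the Markov inequality, the following holds with probability $1-o(1)$,
uniformly in such $\xx$:
\begin{itemize}
\item[($*$)] $e_{\sfA}(\xx)\leq\delta$, and $\xx$ has at most
  $q^{n[h_2-h_1-\gamma/3]}$ $\theta_2$-neighbors in
  $\T\cap\C_{\sfA}(\sfA\xx)$.
\end{itemize}
Hence, with probability $1-o(1)$, at least $|\T|/4$ members of $\T$ satisfy
($*$). By Step~1, statement 3) also holds with probability $1-o(1)$.
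Fix $\sfA=A$ with both properties.

Since $A$ has at most $q^{n[h_1+\e]}$ cosets, there is $\cc$ such that the set
$\cS$ of members of $\T\cap\C_A(\cc)$ satisfying ($*$) has size
\[
  |\cS|\geq\tfrac14q^{n[h_2-h_1-4\e/3]}\geq q^{n[h_2-h_1-3\e/2]}.
\]
Since $3\e/2\leq\gamma/12$, each member of $\cS$ has at most
$q^{-\gamma n/4}|\cS|$ $\theta_2$-neighbors in $\cS$.

{\em Step 3: Encoding.}
Fix $K'$ with $1/\ln(1/\theta_2)<K'<K_2$. Apply Lemma~\ref{lem:spread} to $\cS$
with parameters $([h_2-h_1]/2,\theta_2,\gamma/4,K',\e/4)$. None of these
depends on the channel. If $\e_0$ is small enough, we obtain a matrix $B$ that
satisfies 2), is surjective on $\cS$, and has at least $[h_2-h_1-7\e/4]n$ rows.
Deleting rows gives 1). Finally, $\cS\subset\G\cap\C_A(\cc)$, and every member
of $\cS$ has positive probability. This gives 4).
\done

\subsection{Proof of Corollaries~\ref{cor:range} and~\ref{cor:local}}
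\label{sec:proof-cor}

For Corollary~\ref{cor:range}, take $h_1\in(\oH(\XX|\YY),r)$ and
$h_2\equiv\uH(\XX)$. Fix $\e<\e_0$ with $h_1+\e\leq r$ and $R\leq h_2-h_1-2\e$.
Apply Theorem~\ref{thm:channel} and delete the surplus rows of $B$.

For Corollary~\ref{cor:local}, choose $0<h<C(\WW)$ with $K>\kappa(h)$.
By expurgation, there are codes of rate at least $C(\WW)-\e/2$ with vanishing
maximal error probability. Apply Theorem~\ref{thm:onto} to the set of
codewords, with $\e/2$ and a constant between $\kappa(h)$ and $K$. For each
$\mm$, keep one codeword $\xx$ with $B\xx=\mm$.
\done

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:proof-lower}

{\em Part (a).}
Let $\pi$ attain $\rho(h)$. Then $E[H(\pi)]=h$, since otherwise mixing in a
point mass would increase $E[f(\pi)]$. Let $a$ be uniform on $\X\setminus\{0\}$
and independent of $\pi$. Let $V\equiv(\pi,a)$, and let $Z$ be $a$ times a
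sample of $\pi$. The channel outputs $(X+Z,V)$, with $(Z,V)$ drawn
independently at each use. Its capacity is $1-h$.

For every nontrivial character $\omega$ and every $a'\neq0$, we have
$E\big[|E[\omega(a'Z)|V]|^2\big]=\rho(h)$. Hence, for a row $\ba_i$ of weight
$w_i$, the expected value of $f$ at the conditional distribution of
$\ba_i\cdot Z^n$ given $V^n$ is $\rho(h)^{w_i}$. Let $l$ be the number of rows.
By (\ref{eq:pinsker}) and convexity,
\[
  H(AZ^n|V^n)\leq\sum_{i=1}^l\Big[1-\frac{\rho(h)^{w_i}}{2\ln q}\Big]
  \leq l-\frac{l\rho(h)^w}{2\ln q}.
\]
The transmitted codeword $X^n$ satisfies $A[X^n+Z^n]=\cc+AZ^n$. Therefore
\[
  I(X^n;Y^n)=H(X^n+Z^n|V^n)-nh\leq n-l+H(AZ^n|V^n)-nh,
\]
and the Fano inequality completes the proof.

{\em Part (b).}
Let $k\equiv\lceil Rn\rceil$, where we may assume $R>0$. For large $n$, at
least half of the messages have a codeword with $d(\xx)\leq p$. Select one
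such codeword for each of them, and let $X=(X_1,\ldots,X_n)$ be uniform on the
selected words. Then $H(X)=H(BX)\geq k-1$. Since $\pi_p^n(\xx)\geq q^{-nh}$
when $d(\xx)\leq p$, the divergence $\Delta$ of $X$ from $\pi_p^n$, in nats,
satisfies
\begin{equation}
  \Delta\leq[nh-k+1]\ln q.
  \label{eq:Delta}
\end{equation}
Order the coordinates so that the weights $c_j$ of the columns of $B$ are
nonincreasing. Let $\Delta_j$ be the expected divergence from $\pi_p$ of the
distribution of $X_j$ given $X_1^{j-1}$. By the chain rule,
$\sum_j\Delta_j=\Delta$.

Let $\Gamma\equiv16[w+1]^3\ln q$. List the support of a row as
$j_1>j_2>\cdots$. Define its {\em depth} as the largest $t\geq0$, not exceeding
its weight, such that $c_{j_s}\leq\Gamma\sigma^{-2[s-1]}$ for all $s\leq t$.
At least $k/[w+1]$ rows have weight at most $w$. Hence there is a set $\I$ of
at least $k/[w+1]^2$ rows with a common depth $t\leq w$. Let
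$\cH\equiv\{j:c_j>\Gamma\sigma^{-2t}\}$. This is an initial segment of the
coordinates, and $|\cH|\leq wk\sigma^{2t}/\Gamma$. For a row in $\I$, we have
$j_s\in\cH$ exactly when $s>t$.

Fix a nontrivial character $\omega$ and a row $i\in\I$, and let
$\omega_s\equiv\omega(B_{i,j_s}X_{j_s})$. Then
\[
  \omega([BX]_i)=\sigma^t\prod_{s>t}\omega_s
  +\sum_{s=1}^t\sigma^{s-1}[\omega_s-\sigma]\prod_{s'>s}\omega_{s'}.
\]
The first product is a function of $X_{\cH}$. For $s\leq t$, both $X_{\cH}$ and
$\prod_{s'>s}\omega_{s'}$ are functions of $X_1^{j_s-1}$. The mean of $\omega_s$
under $\pi_p$ is $\sigma$, so the Pinsker inequality gives
\begin{equation}
  E\Big[\big|E[\omega([BX]_i)|X_{\cH}]\big|\Big]
  \geq\sigma^t-\sum_{s=1}^t\sigma^{s-1}\sqrt{2\Delta_{j_s}}.
  \label{eq:bias}
\end{equation}

We sum (\ref{eq:bias}) over $i\in\I$ and use the Cauchy--Schwarz inequality on
both sides. We have
\[
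  \sum_{i=1}^k\big[1-H([BX]_i|X_{\cH})\big]\leq k-H(BX|X_{\cH})\leq1+|\cH|.
\]
By (\ref{eq:pinsker}), the left sides therefore sum to at most
$\sqrt{2|\I|[1+|\cH|]\ln q}$. For fixed $s\leq t$, a coordinate serves as $j_s$
for at most $\Gamma\sigma^{-2[s-1]}$ rows in $\I$. Hence the $s$-th terms on the
right sum to at most $\sqrt{2|\I|\Gamma\Delta}$. Dividing by $\sqrt{|\I|}$, we
obtain
\[
  \frac{\sigma^t\sqrt k}{w+1}\leq\sqrt{2[1+|\cH|]\ln q}+w\sqrt{2\Gamma\Delta}.
\]
By the choice of $\Gamma$, the first term on the right is at most half of the
left side when $k$ is large. Thus $\Delta\geq k\sigma^{2w}/[128[w+1]^7\ln q]$.
Combine this with (\ref{eq:Delta}) and let $n\to\infty$.
\done

\appendix

\subsection{Proof of Lemma~\ref{lem:iso}}
\label{sec:proof-iso}

The argument is in the spirit of the wringing technique~\cite{A82}.
Let $M\equiv\max\{|\T|,q^{hn}\}$, $0<\gamma<h$, and $n\geq1/\gamma$. Assume that
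there are more than $q^{-\gamma n}M^2$ pairs of neighbors. On at least half of
them, $\zeta(\xx-\xx')$ has the same sign. Let $(X,X')$ be uniform on those
pairs. Then
\[
  H(X,X')\geq2\log M-2\gamma n\geq2n[h-\gamma],\qquad I(X;X')\leq2\gamma n.
\]
Let $V_j$ consist of the first $j-1$ coordinates of both $X$ and $X'$. Let
$\pi_j$ and $\pi'_j$ be the conditional distributions of $X_j$ and $X'_j$ given
$V_j$. We have $H(X,X')=\sum_jH(X_j,X'_j|V_j)$ and $H(X)\geq\sum_jH(X_j|V_j)$,
and similarly for $X'$. Hence
\[
  \frac1{2n}\sum_jE[H(\pi_j)+H(\pi'_j)]\geq h-\gamma,\qquad
  \frac1n\sum_jI(X_j;X'_j|V_j)\leq2\gamma.
\]
Now $E[\zeta(X-X')]$ is the average over $j$ of $[qP(X_j=X'_j)-1]/[q-1]$.
By the Pinsker and Jensen inequalities, replacing $P(X_j=X'_j)$ with
$E[\langle\pi_j,\pi'_j\rangle]$ changes this average by at most
$2\sqrt{\gamma\ln q}$. Furthermore,
\[
  \left|\frac{q\langle\pi_j,\pi'_j\rangle-1}{q-1}\right|
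  =\frac q{q-1}\big|\langle\pi_j-\pi_0,\pi'_j-\pi_0\rangle\big|
  \leq\frac{f(\pi_j)+f(\pi'_j)}2.
\]
We conclude that
$\theta\leq|E[\zeta(X-X')]|\leq\rho(h-\gamma)+2\sqrt{\gamma\ln q}$.
This is false for sufficiently small $\gamma$.
\done

\subsection{Proof of Lemma~\ref{lem:ens}}
\label{sec:proof-ens}

We first take a standard unique-neighbor expander, as in~\cite{SS96}.
Give each of $\lceil\lambda n\rceil$ rows $s_0\equiv\lceil16/\lambda\rceil$
sockets. Give each of $n$ columns eight edges, and attach the edges to
distinct sockets uniformly at random. Expose the edges of a set of $k$
columns one at a time. Each edge lands in a row that has already been hit with
conditional probability at most $ks_0/n$. Let $\tau_0\equiv1/[768es_0^2]$.
The probability that some set of $k\leq\tau_0n$ columns has at least $2k$ such
repetitions is at most
\[
  \sum_{1\leq k\leq\tau_0n}\Big[\frac{en}k\Big]^k2^{8k}\Big[\frac{ks_0}n\Big]^{2k}
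  \leq\sum_{k\geq1}3^{-k}<1.
\]
Fix a graph with no such set. Then every set of $k\leq\tau_0n$ columns hits at
least $4k$ rows exactly once. Let $D$ be the adjacency matrix over $\X$, padded
with zero rows to $l$ rows. If $\zz$ has $k\leq\tau_0n$ nonzero entries, then
$D\zz$ has at least $4k$.

To each row of $D$, independently add $u+1$ entries at independent uniform
positions. The first $u$ values are uniform on $\X\setminus\{0\}$, and the last
is uniform on $\X$. Let $s\equiv s_0+1$. Fix $\zz$ and a nontrivial character.
The character of the contribution to $\ba\cdot\zz$ has mean $\zeta(\zz)$ for
each of the first $u$ entries, and mean $1-d(\zz)$ for the last. Hence
\begin{equation}
  P(\ba\cdot\zz=0)\leq\frac1q+\frac{q-1}q[1-d(\zz)]|\zeta(\zz)|^u.
  \label{eq:row}
\end{equation}
Choose $\tau\in(0,1/2]$ with $\tau\ln(eq/\tau)\leq\lambda/8$, and let
\[
  \eta_u\equiv\max_{\tau\leq d\leq1}[1-d]\Big|1-\frac{qd}{q-1}\Big|^u.
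\]
Then $\eta_u\to0$ by Dini's theorem, and (\ref{eq:row}) gives (E1). The number
of vectors with $d(\zz)\leq\tau$ is at most
$[eq/\tau]^{\tau n}\leq e^{\lambda n/8}$, which gives (E3).

It remains to prove (E2). There are at most $[eqn/k]^k$ vectors with $k$
nonzero entries. We take $u_0$ sufficiently large, and in particular
$u_0^{-2}\leq\tau_0$.

Assume first that $k\leq n/u^2$. Each of the at least $4k$ nonzero entries of
$D\zz$ is canceled with probability at most $[u+1]k/n$, independently. The
contribution of these vectors is at most
\[
  \big[eq[u+1]^4[k/n]^3\big]^k\leq[k/n]^{k/2}\leq n^{-1/2}\sqrt k\,u^{1-k}.
\]
The sum over $k$ is at most $2n^{-1/2}$.

Assume next that $u^{-2}<d\equiv k/n\leq\tau$. Then $0\leq\zeta(\zz)\leq e^{-d}$,
so the right side of (\ref{eq:row}) is at most
$1-[1-e^{-ud}]/2\leq\exp(-\min\{ud,1\}/4)$. By the choice of $\tau$ and the
inequality $\ln(equ^2)\leq\lambda u/8$, we have
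$d\ln(eq/d)\leq\lambda\min\{ud,1\}/8$. The contribution of these vectors is
therefore at most
\[
  \exp(-\lambda n\min\{ud,1\}/8)\leq\exp(-\lambda n/[8u])
  \leq\exp(-\lambda\sqrt n/8).
\]
This proves (E2) with $\beta_n\equiv2n^{-1/2}+n\exp(-\lambda\sqrt n/8)$.
\done

\subsection{Proof of Lemma~\ref{lem:block}}
\label{sec:proof-block}

Let $m\equiv\lceil\sqrt v\rceil$, and let $t$ be the least multiple of $m$ with
$2^t\geq b\log_2q$. Let
\[
  p\equiv mq^{t/m},\qquad p'\equiv2qp,\qquad
  \Lambda\equiv\lceil5qp+p\log b+t+1\rceil.
\]
Since $t=O(v)$ and $m\leq p\leq\exp(O(\sqrt v))$, the number $\Lambda$ has the
stated growth. Let $k\equiv g-\Lambda$.

{\em Step 1: The random matrix.}
Choose the following independently:
\begin{itemize}
\item a $k\times b$ matrix $\sfF'$ from Lemma~\ref{lem:ens}, with $\lambda=1/2$
  and $u=v$;
\item a uniformly random $k\times t$ matrix $\sfQ$;
\item a uniformly random list of $p$ distinct coordinates, called
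  {\em pivots}, indexed by the pairs $(j,\ba)\in\{1,\ldots,m\}\times\X^{t/m}$.
\end{itemize}
We split each vector of length $t$ into $m$ equal pieces, denoted by
superscripts. To obtain $\sfF$, add to row $i$ of $\sfF'$ a one at each of the
$m$ pivots $(j,\sfQ_i^{(j)})$, where $\sfQ_i$ is row $i$ of $\sfQ$. This is the
table look-up device known as the method of four Russians. The row weight of
$\sfF$ is at most $v+s+m\leq v+2\sqrt v$.

Now fix $\Z$. For $\alpha\in\{0,1\}^t$, let $\Z_\alpha$ be the set of
$\zz\in\Z$ whose value at each pivot $(j,\ba)$ is $\ba\cdot\alpha^{(j)}$. Then
$\sfF\zz=\sfF'\zz+\sfQ\alpha$ on $\Z_\alpha$. With
$\M_\alpha\equiv\X^k\setminus\sfF'\Z_\alpha$, we have
\begin{equation}
  \X^k\setminus\sfF\Z\subset\bigcap_\alpha[\M_\alpha+\sfQ\alpha].
  \label{eq:missing}
\end{equation}

{\em Step 2: The pivots.}
A uniform member of $\Z$ has entropy at least $[1-2\xi]b$. By subadditivity,
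its restriction to some window of $p'$ coordinates has entropy at least
$[1-3\xi]p'$. Let $\V$ be the set of patterns on this window that have
probability at least $q^{-2p'}$. The other patterns have total probability at
most $q^{-p'}$, so this entropy is at most $\log|\V|+2$. Hence
\[
  |\V|\geq q^{p'-2}e^{-p/8}>q^{p'}e^{-p/4}\geq\sum_{i<p}\binom{p'}i[q-1]^{p'-i},
\]
where the last step is the Chernoff bound for a binomial variable of mean $2p$.
The theorem of Karpovsky and Milman~\cite{KM78} states that a subset of
$\X^{p'}$ larger than this sum projects onto $\X^p$ on some $p$ coordinates.
With probability at least $b^{-p}$, the pivots are such coordinates for $\V$.
We condition on this event. Then
\[
  |\Z_\alpha|\geq q^{g-4qp}\geq q^{[1-3\xi]b}\quad\text{for all }\alpha.
\]

{\em Step 3: Most values are attained.}
Let $\theta\equiv7\xi\ln q$. By (\ref{eq:rho}), $\theta>\rho(1-3\xi)$. Take
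$\gamma$ from Lemma~\ref{lem:iso} for $h=1-3\xi$. Let $W_\alpha$ be $q^k$ times
the probability, given $\sfF'$, that two independent uniform members
$\zz,\zz'$ of $\Z_\alpha$ satisfy $\sfF'\zz=\sfF'\zz'$. Consider separately the
pairs with $d(\zz-\zz')\leq\tau$, the remaining $\theta$-neighbors, and all
other pairs. By (E1) and (E2),
\[
  E[W_\alpha]\leq[1+\beta_b]q^{4qp-\Lambda}+q^{-\gamma b}e^{qb\eta_v}
  +e^{qb\theta^v}.
\]
The right side tends to $1$, because $\eta_v\to0$ and $b\theta^v\leq[7/8]^v$.
By the Cauchy--Schwarz inequality, the density of $\M_\alpha$ in $\X^k$ is at
most $1-1/W_\alpha\leq W_\alpha-1$. Hence, with probability at least $1/2$, the
arithmetic mean of these $2^t$ densities is at most $1/4$. We condition on this
event. Their geometric mean $\Gamma_0$ is then also at most $1/4$.

{\em Step 4: All values are attained.}
We adapt the repeated squaring argument that is standard for dense matrices
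(see~\cite{ADMPT}). Let $\M^0_\alpha\equiv\M_\alpha$. For $j=1,\ldots,t$ and
$\alpha\in\{0,1\}^{t-j}$, let
\[
  \M^j_\alpha\equiv\M^{j-1}_{0\alpha}\cap
  \big[\M^{j-1}_{1\alpha}+(\text{column $j$ of }\sfQ)\big].
\]
Let $\Gamma_j$ be the geometric mean of the densities of these sets. Given the
earlier columns, the expected density of $\M^j_\alpha$ is the product of the
densities of $\M^{j-1}_{0\alpha}$ and $\M^{j-1}_{1\alpha}$. By the H\"older
inequality, the conditional expectation of $\Gamma_j$ is at most
$\Gamma_{j-1}^2$. Thus $2\Gamma_j\leq[2\Gamma_{j-1}]^2$ with conditional
probability at least $1/2$. With probability at least $2^{-t}$, this holds for
all $j$, and then
\[
  2\Gamma_t\leq2^{-2^t}\leq q^{-b}.
\]
Since $\Gamma_t$ is the density of the right side of (\ref{eq:missing}), that
set is then empty. Altogether, $\sfF\Z=\X^k$ holds with probability at least
$b^{-p}2^{-t-1}\geq q^{-\Lambda}$.
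\done

\end{document}
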